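\documentclass[letterpaper,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact statistics of long-distance eigenstate correlations in the strongly disordered Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the spin correlations within the highly excited eigenstates of the random-field spin-1/2 Heisenberg chain at large field strength $h$. In every eigenstate of a ring of $L$ spins at zero magnetization, the correlation between opposite sites is of order $h^{-K}$, where the integer $K$ is fixed by a maximum matching of antiparallel neighbors. The typical correlation at distance $d$ is then $h^{-5d/3}$, compared with $h^{-2d}$ without interactions. For $h\to\infty$ followed by $L\to\infty$ its logarithm is distributed as the larger of two Gaussians, so the correlation is not log-normal, and the scaled width introduced by Pal and Huse is $0.1907/\sqrt L$. The exponent $5/3$ persists in open chains whose length grows as a power of $h$. Rare resonances make the mean correlation decay no faster than $h^{-d/2}$.
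\end{abstract}

\maketitle

Anderson suggested in 1958 that disorder can prevent an isolated spin system from equilibrating \cite{pwa}, and Basko, Aleiner and Altshuler argued that such localization survives interactions at nonzero temperature \cite{baa}. Pal and Huse \cite{ph} proposed to study this many-body localization through the probability distribution of the long-distance spin correlation within single eigenstates. Their data for up to 16 spins were consistent with a log-normal distribution at strong disorder, and broadened near a transition that they placed at $h\approx3$ to $4$. Later work has moved the estimated transition to much stronger disorder \cite{mor,sels}. Localization at fixed disorder has been proved for related chains under an assumption on their level spacings \cite{imbrie,dhh}. Without that assumption, quasi-local diagonalization is known in chains that contain no resonances \cite{dghp}.

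The distribution of the correlations has since been computed numerically in much more detail \cite{col,varma,vc,cal1,cal2,cats}. The closest analytic work is the quasi-degenerate perturbation theory of Ref.~\cite{col}. For the couplings between local integrals of motion, a related quantity, Ref.~\cite{varma} estimated a decay by a factor $h^{-2}$ per site. Ref.~\cite{cal2} found that the transverse correlation length of the noninteracting chain is about twice the longitudinal one, and that the interacting chain is close to log-normal at strong disorder. To our knowledge, neither the decay exponent nor the limiting distribution has been derived for the interacting chain.

The model is that of Ref.~\cite{ph},
\begin{equation}
H=\sum_{x=1}^L\big[h u_x S^z_x+\vec S_x\cdot\vec S_{x+1}\big],
\end{equation}
with independent $u_x$ uniform in $[-1,1]$. We set $\epsilon=1/h$ and ${\cal H}=H/h$. Unless we say otherwise, the chain is a ring of even length $L\ge4$ with zero total $S^z$, and $j=i+d$ with $d=L/2$. In an eigenstate we define
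\begin{equation}
C=\langle S^z_iS^z_j\rangle-\langle S^z_i\rangle\langle S^z_j\rangle,\qquad \phi=\log|C| .
\end{equation}
Square brackets denote the average over samples, sites and the middle third of the energy-ordered eigenstates. The scaled width of Ref.~\cite{ph} is $\sigma=([\phi^2]/[\phi]^2-1)^{1/2}$.

Our goal is to solve for these quantities on the strong-disorder side. We first find the leading term of $C$ in every eigenstate. We then obtain the distribution of $\phi$, extend the decay law to long chains, and bound the contribution of rare samples. In all of these results $h\to\infty$ is taken before the distance grows. They do not locate the transition or decide whether it has infinite-randomness scaling.

For almost every $u$, the product states $|s\rangle$, with $s_x=\pm1$, have distinct energies at $\epsilon=0$. Each of them continues analytically into an eigenstate $\psi_s$. The Taylor coefficients of expectation values in $\psi_s$ are rational functions of $u$ \cite{kato}.

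For an arc $A$ of consecutive sites, let $\mu(A)$ be the largest number of disjoint antiparallel nearest-neighbor pairs of $s$ within $A$. Let $A_1$ and $A_2$ be the two arcs joining $i$ to $j$, endpoints included. Each has $L/2+1$ sites and so contains both spin directions. Hence $\mu(A_1),\mu(A_2)\ge1$.

\medskip\noindent
(A) {\it For every $s$ and almost every $u$, as $h\to\infty$ the state $\psi_s$ has}
\begin{align}
C&=h^{-K}\big(R_s(u)+O(1/h)\big),\label{lead}\\
K&=L+1-\max\{\mu(A_1),\mu(A_2)\},\label{K}
\end{align}
{\it where $R_s$ is a rational function that is not identically zero. On an open chain with $A=\{i,\dots,i+d\}$, for any $d\geq1$ and $\mu(A)\ge1$, Eq.~(\ref{lead}) holds with $K=2d+1-\mu(A)$.}
\medskip

The mechanism is that virtual hopping costs two powers of $1/h$ per bond, whereas the Ising term passes a fluctuation between two fluctuating groups of spins for only one power. To prove (A), we give each bond its own couplings,
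\begin{equation}
\tfrac12t_x(S^+_xS^-_{x+1}+S^-_xS^+_{x+1})+v_xS^z_xS^z_{x+1},
\end{equation}
so that ${\cal H}$ has $t_x=v_x=\epsilon$. Consider a monomial $\prod_xt_x^{\alpha_x}v_x^{\beta_x}$ that occurs in $C$ with a nonzero coefficient. In finding that coefficient we may set to zero every coupling absent from the monomial.

Conjugation by $Z_x=2S^z_x$ reverses the signs of $t_{x-1}$ and $t_x$ and leaves $C$ unchanged. All the $\alpha_x$ therefore have the same parity, and on an open chain they are even. On the ring, if no $\alpha_x$ vanishes, the order of the monomial is at least $L\geq K$.

In the remaining case the $\alpha_x$ are even, and the bonds with $\alpha_x=0$ cut the chain into blocks with conserved magnetizations. A block on which $s$ is uniform remains exactly polarized and acts on its neighbors as a static field. Call the other blocks active. The eigenstate factorizes at every polarized block, and across every bond with $\alpha_x=\beta_x=0$. Thus $i$ and $j$ must be joined by a sequence of $m\ge1$ adjacent active blocks, with $\beta_x\ge1$ on each of the $m-1$ bonds between them.

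These blocks cover an arc $A$ from $i$ to $j$, together with some number $f\ge0$ of additional sites. They contain $d+1+f-m$ internal bonds, each with $\alpha_x\ge2$. Every block contains an antiparallel pair, and at most $f$ of these pairs use an additional site, so $m\le\mu(A)+f$. The order of the monomial is therefore at least
\begin{equation}
2(d+1+f-m)+m-1\ \ge\ 2d+1-\mu(A)+f .\label{count}
\end{equation}
This shows that no term of order below $K$ occurs.

We must also show that the terms of order $K$ do not cancel. Take first the open chain, or the ring with $K<L$. By (\ref{count}), these terms correspond exactly to the ways of cutting an arc of maximal $\mu$ into $m=\mu$ active blocks $B_1,\dots,B_m$. Each has $\alpha_x=2$ inside the blocks, $\beta_x=1$ between them, and no other factors. At least one such cutting exists, since the sites left over by a maximum matching can be attached to neighboring pairs.

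A rational function is determined by its values on an open set. We may therefore compute the coefficients for fields with $u_xs_x<0$ at all $x$, for which $|s\rangle$ is the unperturbed ground state and imaginary-time perturbation theory applies.

Let $a_k$ and $b_k$ be the operators $S^z$ on the first and last sites of $B_k$. The bonds between blocks add $v_kb_ka_{k+1}$ to the Hamiltonian. The coefficient of $v_1\cdots v_{m-1}$ in $C$ is $(-1)^{m-1}$ times the time integral of the connected correlator of $a_1$, $b_m$ and these $m-1$ perturbations, evaluated for decoupled blocks. Each block supplies just two operators, and they must be contracted with each other to keep the term connected. The result is the chain familiar from the random-phase approximation,
\begin{equation}
(-1)^{m-1}\!\int\! d\tau_1\cdots d\tau_{m-1}\prod_{k=1}^m\langle {\rm T}\,a_k(\tau_{k-1})b_k(\tau_k)\rangle_c ,\label{rpa}
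\end{equation}
with $\tau_0=\tau_m=0$.

There are no Ising couplings within a block $B$, so it is a chain of free fermions with energies $e_p$ and real orbitals $\varphi_p$, labeled by $p\in B$. The corner element of its one-particle resolvent is $\prod_x(t_x/2)/\prod_p(z-e_p)$. Taking residues gives
\begin{equation}
\varphi_p({\rm first})\,\varphi_p({\rm last})=\frac{\prod_x(t_x/2)}{\prod_{l\ne p}(e_p-e_l)} .
\end{equation}
To leading order in the $t_x$, the correlator of this block in (\ref{rpa}) is thus $g_B(\tau)\prod_xt_x^2$, where $\tau$ is the time difference and
\begin{equation}
g_B(\tau)=4^{1-|B|}\sum_{p\uparrow}\frac{e^{u_p|\tau|}}{\pi_p}\ \sum_{q\downarrow}\frac{e^{-u_q|\tau|}}{\pi_q}.\label{g}
\end{equation}
Here $\pi_p=\prod_{l\in B,\,l\ne p}(u_p-u_l)$, and the sums run over the up and down spins of $s$ in $B$.

This function has a definite sign. Let $n$ be the number of down spins in $B$, and recall that $u_p<0<u_q$.

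The first sum in (\ref{g}) is $(-1)^n$ times the divided difference of $e^{z|\tau|}/\prod_q(u_q-z)$ at the points $u_p$. That function and all its derivatives are positive for $z<0$, so the sum has sign $(-1)^n$.

The second sum is the divided difference of $e^{-z|\tau|}/\prod_p(z-u_p)$ at the $n$ points $u_q$. For $z>0$ the $l$th derivative of this function has sign $(-1)^l$, so the sum has sign $(-1)^{n-1}$.

Hence $g_B(\tau)<0$ for all $\tau$, and every term of
\begin{equation}
R_s=(-1)^{\mu-1}\sum_{B_1,\dots,B_\mu}(g_{B_1}*\cdots*g_{B_\mu})(0)\label{R}
\end{equation}
is strictly negative at these fields. Thus $R_s\not\equiv0$, and so $R_s\neq0$ almost everywhere.

To evaluate (\ref{R}) at other fields, label the pairs $(p,q)$ in a block $B$ by $\nu$, and put $\Omega_\nu=u_q-u_p$ and $w_\nu=4^{1-|B|}/(\pi_p\pi_q)$. Fourier transformation and residues turn each convolution into
\begin{equation}
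\sum_k\sum_{\nu\in B_k}w_\nu\prod_{l\ne k}\ \sum_{\nu'\in B_l}\frac{2\Omega_{\nu'}w_{\nu'}}{\Omega_{\nu'}^2-\Omega_\nu^2}.
\end{equation}
For example, two adjacent antiparallel pairs have $d=3$ and $C\simeq-h^{-5}/\big(8\Omega_1^2\Omega_2^2(\Omega_1+\Omega_2)\big)$.

There remains the ring with $K=L$. The counting above shows that the terms of order $L$ then contain no $v_x$. They are those of free fermions, for which $C=-|\langle c_i^\dagger c_j\rangle|^2$. Expanding the resolvent along the two arcs gives $R_s=-4^{-d}(\rho_1\pm\rho_2)^2$, with $\rho_k=\sum_{p\uparrow}1/\pi_p$ formed within $A_k$. By the sign argument at $\tau=0$, neither $\rho_k$ vanishes identically. Sending an interior field of $A_1$ to infinity makes $\rho_1$ vanish without changing $\rho_2$, so the two cannot cancel identically. This completes the proof of (A).

The same proof applies when the Ising term has any strength $\Delta\ne0$, and multiplies $R_s$ by $\Delta^{\mu-1}$. At $\Delta=0$ the last paragraph gives $K=L$ for every $s$, with $C\le0$. With interactions $K$ can be odd. Since $R_s(-u)=(-1)^KR_s(u)$, both signs of $C$ then occur, as was observed in Ref.~\cite{ph}.

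For comparison, the transverse correlation $\langle S_i^+S_j^-\rangle$ is of order exactly $h^{-d}$. Conjugation by the $Z_x$ now forces every bond of one arc to have odd $\alpha_x$, so the order is at least $d$. When $|s\rangle$ is the ground state, the terms of order $d$ are sums over orderings of the $d$ hops and the operator $S_i^+S_j^-$, and all have sign $(-1)^d$. At each site of the arc, $s_x$ dictates which of the two operators acting there comes first. These constraints form a closed cycle only if $s$ is uniform on the arc, so an allowed ordering exists.

We now turn to the probability distribution of $\phi$.

\medskip\noindent
(B) {\it As $h\to\infty$ at fixed $L$, the variable $-\phi/\log h$ converges in distribution, with all its moments, to the integer $K$ of a uniformly random configuration of zero magnetization. If then $L\to\infty$,}
\begin{equation}
\frac{\phi/\log h+5L/6}{\sqrt{L/27}}\ \longrightarrow\ \max(G_1,G_2),\label{max}
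\end{equation}
{\it again with all moments, where $G_1,G_2$ are independent standard Gaussians. In particular,}
\begin{equation}
\lim_{L\to\infty}\lim_{h\to\infty}\sigma\sqrt L=\frac25\sqrt{\frac{1-1/\pi}{3}}=0.1907\ldots\label{sigma}
\end{equation}
\medskip

For almost every $u$ and large enough $h$, the $n$th eigenstate is $\psi_s$, where $s$ is the $n$th configuration in order of $\sum_xu_xs_x$. The law of $u$ is invariant under permutations of the sites. So for each $n$ this $s$ is uniform over the configurations of zero magnetization, and (A) gives the convergence in distribution.

For the moments we must control the samples in which perturbation theory fails or $C$ nearly vanishes. Let $\chi(E)=\det(E-{\cal H})$ in our sector. The projector onto a nondegenerate eigenstate is the adjugate of $E_n-{\cal H}$ divided by $\chi'(E_n)$. Hence $\chi'(E_n)^2C_n$ is a polynomial in $E_n$, $\epsilon$ and $u$. The product
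\begin{equation}
Q(\epsilon,u)=\prod_n\chi'(E_n)^2C_n
\end{equation}
is symmetric in the $E_n$, so it is a polynomial in $\epsilon$ and $u$ alone. By (A) it is not identically zero.

Write $Q=\epsilon^{n_0}Q_1$ with $Q_1(0,\cdot)\not\equiv0$. All factors in $Q$ are bounded for $\epsilon\le1$, so for every $n$
\begin{equation}
c_L\,\epsilon^{n_0}|Q_1(\epsilon,u)|\le|C_n|\le\tfrac14 ,
\end{equation}
where $c_L$ denotes a positive constant depending only on $L$.

The Remez inequality \cite{bg} says that a real polynomial of degree at most $N$ is smaller in modulus than $\lambda$ times its maximum on at most a fraction $4L\lambda^{1/N}$ of the cube $[-1,1]^L$. For small $\epsilon$ the maximum of $|Q_1(\epsilon,\cdot)|$ is bounded above and away from zero. Thus every moment of $\phi/\log h$ stays bounded as $h\to\infty$, and the moments converge.

For instance, at $L=6$ fourteen of the twenty configurations have $K=5$ and the other six have $K=6$. So $\sigma\to\sqrt{21}/53$, whereas the noninteracting ring has $\sigma\to0$.

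For large $L$, replace $A_1$ and $A_2$ by two disjoint halves of the ring, which changes each $\mu$ by at most one. Suppose at first that the spins are independent and unbiased. Read each half from left to right and cut it into words $\uparrow^r\downarrow$ or $\downarrow^r\uparrow$ with $r\ge1$, possibly followed by an unfinished word of equal spins. The leftmost antiparallel pair of an arc can always be included in a maximum matching, so $\mu$ is the number of finished words.

The word lengths $r+1$ are independent, with ${\rm Prob}(r)=2^{-r}$. They have mean $3$ and variance $2$. The central limit theorem for renewals \cite{feller} then gives
\begin{equation}
\mu\simeq d/3+\sqrt{2d/27}\;G\label{clt}
\end{equation}
with $G$ a standard Gaussian, independently for the two halves. All moments converge, because the lengths have exponential tails. Together with (\ref{K}), this is (\ref{max}) for independent spins.

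The constraint of zero magnetization does not change this limit. Given all the word lengths, which determine both values of $\mu$, the orientations of the words are independent and unbiased. Thus $M=\sum_xs_x=\sum_k\pm\ell_k$, where $\ell_k$ is $r_k-1$ for a finished word and is the length for an unfinished one. Since $\sum_k\ell_k$ is even,
\begin{equation}
{\rm Prob}(M=0\,|\,{\rm lengths})=\frac1\pi\int_{-\pi/2}^{\pi/2}\prod_k\cos(\ell_k\theta)\,d\theta .\label{cond}
\end{equation}
About $L/12$ of the $\ell_k$ equal one, and at least $L/20$ do so except with exponentially small probability. The integrand is then bounded in modulus by $e^{-L\theta^2/40}$. Also, with probability tending to one, $\max_k\ell_k=O(\log L)$ and $\sum_k\ell_k^2=L(1+o(1))$, since there are about $L/3$ words and $(r-1)^2$ has mean $3$.

By dominated convergence, (\ref{cond}) is then asymptotic to $\sqrt{2/(\pi L)}$, as is ${\rm Prob}(M=0)$. The ratio of the two is the density of the constrained law of the lengths relative to the unconstrained law. It tends to one in probability. It is bounded by a constant outside an exponentially rare event, and by $O(\sqrt L)$ everywhere. The limit law and its moments are therefore unchanged.

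Finally, $\max(G_1,G_2)$ has variance $1-1/\pi$, which gives (\ref{sigma}) and proves (B). Its skewness is $(4-\pi)/(2(\pi-1)^{3/2})\approx0.137$. So in this limit the width has the $L^{-1/2}$ scaling expected in Ref.~\cite{ph}, but $\phi$ does not become Gaussian, because the correlation takes the better of the two routes around the ring.

So far $h$ has been large enough for ordinary perturbation theory to converge. The decay law also holds in much longer chains, whose level spacing is smaller than any power of $1/h$.

\medskip\noindent
(C) {\it There is a $c_0>0$ with the following property. Fix $d$, let $A=\{i,\dots,i+d\}$, and let $h\to\infty$ in open chains of any length $L\le h^{c_0}$. With probability tending to one, each of the $2^L$ eigenstates has a pattern $s$ on $A$ with $\langle S^z_x\rangle=s_x/2+o(1)$. Each pattern belongs to a fraction $2^{-d-1}+o(1)$ of the eigenstates. Whenever $\mu(A)\geq1$,}
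\begin{equation}
C=h^{-(2d+1-\mu(A))}\big(R_s(u)+o(1)\big),
\end{equation}
{\it uniformly over the eigenstates.}
\medskip

We use Theorem 1 of De Roeck, Giacomin, Huveneers and Pro\'sniak \cite{dghp}. It covers open chains $H'=\sum_x\theta_xZ_x+\sum_I(\gamma/2)^{|I|}W_I$, where the $\theta_x$ are independent and uniform in $[0,1]$ and $W_I$ is a Hermitian operator of norm at most one on the interval $I$. It provides constants $c,c'>0$ such that, for small $\gamma$, the following holds with probability at least $\exp(-\gamma^{c'}L)$. There is a unitary $U$ for which $D=U^\dagger H'U$ is diagonal in the product basis. For every operator $O$ on an interval, $U^\dagger OU=\sum_{n\ge0}O_n$, where $O_n$ acts within distance $n$ of that interval and $\|O_n\|\le\gamma^{cn}\|O\|$.

Take $H'={\cal H}+\sum_xS^z_x$, so that $\theta_x=(1+u_x)/2$ and $\gamma=\sqrt{3\epsilon}$. The operators $H'$ and ${\cal H}$ commute. Both are almost surely nondegenerate, because their discriminants are polynomials in $u$ that do not vanish at large generic $u$. So they have the same eigenstates. Choose $c_0<\frac12\min(c,c',1)$. Then $L\gamma^c$, $L\gamma^{c'}$ and $L\epsilon$ all tend to zero, and the event in the theorem has probability tending to one.

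Put $N=2d+2$. Let $\Lambda_0$ and $\Lambda_1$ be the sets of sites within distances $N$ and $2N$ of $A$. Let $\Lambda_2$ be a larger window of fixed size, such that $U^\dagger OU$ acts in $\Lambda_2$ up to $O(\epsilon^{N+1})$ whenever $O$ acts in $\Lambda_1$. With probability $1-O(\delta)$, every sum $\sum\pm\theta_x$ over a nonempty subset of $\Lambda_2$ exceeds $\delta$ in modulus. We assume this. The error terms below depend only on $d$ and $\delta$, and at the end we let $\delta\to0$ slowly.

We first bound the local gaps of $D$. By the theorem, $U^\dagger Z_xU=Y_x+O(\gamma^c)$, where $Y_x$ acts on site $x$ alone. We may take $Y_x$ Hermitian and traceless, and then $Y_x^2=1+o(1)$. Summing over sites gives $D=\sum_x\theta_xY_x+o(1)$ in norm. Since $D$ commutes with $Z_x$, it follows that $Y_x=\pm Z_x+o(1)$ for $x\in\Lambda_2$. Two distinct product states that agree outside $\Lambda_2$ therefore have values of $D$ differing by at least $\delta$, once $h$ is large.

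Next let $V$ be the real orthogonal matrix, analytic in $\epsilon$ and equal to one at $\epsilon=0$, that diagonalizes the restriction of $H'$ to $\Lambda_1$. It factorizes whenever the couplings on a bond are set to zero. The terms of order $k$ in $VOV^\dagger$ and $V^\dagger OV$ thus act within distance $k$ of the support of $O$.

For $x\in\Lambda_0$, the operator $\tilde Z_x=VZ_xV^\dagger$ commutes with the restricted Hamiltonian and reaches the bonds leaving $\Lambda_1$ only at order $N$. Hence $\|[H',\tilde Z_x]\|=O(\epsilon^{N+1})$.

Write $U^\dagger\tilde Z_xU=X+O(\epsilon^{N+1})$ with $X$ acting in $\Lambda_2$. Since $\|D\|\le1/\epsilon$ for large $h$, we have $\|[D,X]\|=O(\epsilon^N)$. The gap bound then makes every off-diagonal element of $X$ of size $O(\epsilon^N)$, and there are at most $2^{|\Lambda_2|}$ of them in each column. Because $\tilde Z_x^2=1$, every eigenstate $\psi$ of the full chain satisfies
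\begin{equation}
\tilde Z_x\psi=s_x\psi+O(\epsilon^N)\qquad(x\in\Lambda_0)
\end{equation}
for some signs $s_x$.

Up to $O(\epsilon^N)$, the vector $V^\dagger\psi$ thus has the definite spins $s$ on $\Lambda_0$. To the same accuracy, $V^\dagger OV$ acts in $\Lambda_0$ for any $O$ on $A$. So all expectation values on $A$ agree, up to $O(\epsilon^N)$, with those in an eigenstate $\psi_s$ of the fixed chain $\Lambda_1$. Statement (A) applies to that chain, and $N>K$. The fraction of eigenstates with a given pattern follows by taking the trace of the projector onto that pattern. This proves (C).

Combining (C) with (\ref{clt}), we find that at large distances $-\phi/\log h$ on an open chain is Gaussian, with mean $5d/3$ and variance $2d/27$. The typical longitudinal and transverse correlation lengths are thus, to leading order at large $h$,
\begin{equation}
1/\xi_z=\tfrac53\log h,\qquad 1/\xi_x=\log h .
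\end{equation}
The interaction changes their ratio from $2$ to $5/3$.

The mean correlation decays much more slowly than the typical one.

\medskip\noindent
(D) {\it On a ring with $L\ge6$, let $m=\lfloor L/4\rfloor+1$. For all sufficiently large $h$,}
\begin{equation}
{\rm Prob}\,(|C|\ge c_L)\ \ge\ c_L\,h^{-m}.\label{tail}
\end{equation}
{\it Every positive moment of $|C|$ is therefore at least a constant times $h^{-m}$.}
\medskip

The samples responsible contain a row of resonant pairs coupled by the Ising term. Such a coupling between resonant pairs is familiar from systems with long-range interactions \cite{burin,yao}.

Group the $2m$ consecutive sites that start at $i$ into $m$ pairs, so that $j$ lies in the last pair. At least two sites are left over. Give the $k$th pair the fields $\bar u_k+\epsilon y_k$ and $\bar u_k$. Take the $\bar u_k$ and the leftover fields in a small ball around a rationally independent point inside the cube, and take $y$ in a fixed ball to be chosen below. The resulting set of samples has probability proportional to $\epsilon^m$.

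At $\epsilon=0$, the degenerate levels are labeled by the magnetizations of the pairs and of the leftover sites. Consider the levels in which every pair has zero magnetization. On each of them, first-order degenerate perturbation theory gives the original chain with unit couplings, detunings $y_k$, and no hopping except within the pairs. If this effective Hamiltonian is nondegenerate, its eigenstates are the limits of the true ones as $\epsilon\to0$.

At large generic $y$ it is nondegenerate, and its leading correlation is the single term of (\ref{R}) whose blocks are the pairs. (If $j$ is the first site of its pair, the sign is reversed.) That term is a nonzero rational function of $y$ for every one of the $2^m$ states. We can therefore fix a small closed ball of $y$ on which all of these states have $|C|\ge c_L$ for large $h$.

Finally, choose the leftover fields much smaller than every nonzero signed sum of the $\bar u_k$. The levels we have considered then form the central band of an unperturbed spectrum that is symmetric about zero. At least one of their states lies in the middle third, which proves (\ref{tail}).

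Since $m\simeq d/2$, the mean correlation length exceeds the typical one by a factor of at least $10/3$ in our limit. These states are superpositions of $2^m$ configurations, unlike the two-component cat states found numerically in Ref.~\cite{cats}. We have not controlled the dependence of $c_L$ on $L$, so we do not know which mechanism dominates at the parameters studied there.

{\it Summary:} At strong disorder, the long-distance correlation in an eigenstate of the random-field Heisenberg chain is set by a maximum matching of its antiparallel neighbors. This gives the typical decay $h^{-5d/3}$, the non-Gaussian law (\ref{max}) on a ring, and the exact scaled width (\ref{sigma}), while the mean decays no faster than $h^{-d/2}$. The limits are asymptotic in $\log h$. At the field strengths used in exact diagonalization, the term $\log|R_s|$ in $\phi$ will also be important, and Eq.~(\ref{R}) gives it explicitly. The behavior at fixed $h$ as $L\to\infty$, including the nature of the transition, remains open.

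\end{document}
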